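\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\D}{\boldsymbol{\sigma}\cdot\nabla}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Hardy--Dirac inequality\\ and of its optimal improvements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Dolbeault, Esteban, Loss and Vega on Hardy inequalities for the Dirac operator. The sharp Coulomb inequality follows from one integration by parts against the inverse of the spin-orbit operator. A single one-dimensional identity gives both the existence and the optimality of the logarithmic improvements. We also correct their statement on the growth of the weights at infinity.
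\end{abstract}

\section{Introduction and main results}

Hardy's inequality bounds a singular potential energy by the kinetic energy, and so expresses the stability of a nonrelativistic atom. For the Dirac operator with a Coulomb potential, the same role is played by the following inequality of Dolbeault, Esteban and S\'er\'e, in which $\bs=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.

\begin{theorem}[\cite{DES}; {\cite[Theorem 1, Corollary 3]{DELV}}]\label{T1}
Let $0<\nu\le1$ and $\lambda=\sqrt{1-\nu^2}$. Every $\varphi\in H^1(\R^3,\C^2)$ satisfies
\begin{equation}\label{HD}
\int_{\R^3}\left(\frac{|\D\varphi|^2}{1+\lambda+\frac{\nu}{|x|}}+(1-\lambda)\,|\varphi|^2\right)dx\ \ge\ \nu\int_{\R^3}\frac{|\varphi|^2}{|x|}\,dx\,.
\end{equation}
\end{theorem}

The proof in \cite{DES} rests on a min-max principle and on the spectrum of the Dirac--Coulomb operator; see also \cite{Mu}. The direct proofs use the spin-orbit operator $K=1+\bs\cdot\bL$. Dolbeault, Esteban, Loss and Vega \cite{DELV} estimate a commutator separately on the positive and negative spectral subspaces of $K$, and recombine the estimates with an orthogonality lemma. In \cite{DDEV,Ar}, which cover general radial potentials, a differential equation is solved in each eigenspace of $K$. For $\nu=1$, a representation as a sum of squares is given in \cite{ELS}.

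The argument closest to ours is that of Cassano, Pizzichillo and Vega \cite{CPV}, extended in \cite{FP}, who prove a related inequality for four-spinors with $K$ as a multiplier. Their one-center estimate is an input to the recent work \cite{AQ} on general charge distributions. We use $K^{-1}$ as a multiplier instead. This produces the Coulomb energy exactly, and \eqref{HD} follows from the Cauchy--Schwarz inequality without any splitting of $\varphi$.

\medskip
The second main result of \cite{DELV} describes the weights $W$ for which
\begin{equation}\label{HW}
\int_{\R^3}\left(\frac{|\D\varphi|^2}{1+\frac{W(|x|)}{|x|}}+|\varphi|^2\right)dx\ \ge\ \int_{\R^3}\frac{W(|x|)}{|x|}\,|\varphi|^2\,dx+C\int_{|x|=R}|\varphi|^2\,d\mu_R\,,
\end{equation}
where $\mu_R$ is the surface measure. Fix $a>1$ and define, for $0<r\le1$,
\[
X_1(r)=\frac1{a-\log r}\,,\qquad X_{j+1}=X_1\circ X_j\,,\qquad \pi_j=X_1\cdots X_j\,,\qquad W_k=1+\frac18\sum_{j=1}^k\pi_j^2\,.
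\]
Here $0\le k\le\infty$, with $W_0=1$.

\begin{theorem}[cf.\ {\cite[Theorem 4]{DELV}}]\label{T2}
Let $W:[0,\infty)\to[0,\infty)$ be continuous, $R>0$ and $C\in\R$. If \eqref{HW} holds on $C_0^\infty(\R^3,\C^2)$, then:
\begin{itemize}
\item[\rm(i)] $W(0)\le1$ and, for every integer $k\ge0$,
\begin{equation}\label{order}
\liminf_{r\to0^+}\frac{W(r)-W_k(r)}{\pi_{k+1}(r)^2}\le\frac18\,.
\end{equation}
\item[\rm(ii)] If $W\ge1$ and $W\not\equiv1$, then $C<0$.
\item[\rm(iii)] $\min_{|r-s|\le\sqrt s}W(r)/r\le1+O(1/s)$ as $s\to\infty$. In particular $\liminf_{r\to\infty}W(r)/r\le1$, and $\limsup_{r\to\infty}W(r)/r\le1$ if either $W(r)$ or $W(r)/r$ is monotone for large $r$.
\end{itemize}
Conversely:
\begin{itemize}
\item[\rm(iv)] For every $C<0$ and every sufficiently small $R>0$, there is a continuous $W$, with $W>1$ on $(0,\infty)$, such that \eqref{HW} holds on $H^1(\R^3,\C^2)$, $\lim_{r\to\infty}W(r)/r=1$, and the quotient in \eqref{order} tends to $1/8$ for every $k\ge0$.
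\end{itemize}
\end{theorem}

This statement differs from the one in \cite{DELV} in three respects. First, we do not assume that $W(0)>0$ or that $W$ is monotone near $0$. Second, we have written out in (ii) the condition $W\ge1$, which the proof in \cite{DELV} also uses. It is needed, since Theorem~\ref{T1} implies \eqref{HW} for $W\equiv\frac12$ and $C=0$. Third, the bound $\limsup_{r\to\infty}W(r)/r\le1$ is asserted in \cite{DELV} with no condition at infinity. \emph{In that generality it is false}, as Appendix~B shows, and (iii) takes its place. All the other assertions of \cite[Theorem 4]{DELV} are contained in Theorem~\ref{T2}.

The only earlier proof of this result that we know is the original one. It analyzes a Riccati inequality by iterated changes of variables, and compares $\D$ with the radial derivative. It then passes to the Laplacian by a change of variables depending on $W$, and applies the optimality theorem of Filippas and Tertikas \cite{FT}. To build a weight which is optimal at both ends, it solves a singular differential equation by a fixed point argument.

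None of these steps is needed here. We take from \cite{DELV} the completion of the square (Proposition~6 there and the remark which follows), the sums $\frac12\sum\pi_j$, and the idea of scaling at infinity. But we keep the square rather than discard it, and we parametrize the multiplier by an angle. Explicit angles then prove the inequality, and the functions on which the square vanishes prove its optimality. Both devices are classical: the angle is Pr\"ufer's (see \cite[Appendix]{Sch} for Dirac systems), and the test functions come from Jacobi's ground state substitution. Assertion (i) is an analogue of the oscillation criteria of Kneser, Weber, Hartman and Hille, for which see \cite{KT}.

Theorem~\ref{T1} is proved in Section~\ref{S2} and Theorem~\ref{T2} in Section~\ref{S3}. Appendix~A contains the elementary calculus of the functions $X_j$, and Appendix~B the counterexample. No result of the papers cited above is assumed.

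\section{Proof of Theorem \ref{T1}}\label{S2}

We begin with three standard facts.

It is enough to prove \eqref{HD} or \eqref{HW} for $\varphi\in C_0^\infty(\R^3\setminus\{0\},\C^2)$. Indeed this space is dense in $H^1$, the left-hand sides and the surface term are continuous on $H^1$, and Fatou's lemma applies to the potential term.

Let $\bL=-i\,x\wedge\nabla$ and $K=1+\bs\cdot\bL$. These operators act on $L^2(S^2,\C^2)$, whose scalar product and norm we denote by $(\cdot,\cdot)$ and $\|\cdot\|$. Put $\psi(r)=r\,\varphi(r\,\cdot)\in L^2(S^2,\C^2)$. The product rule for Pauli matrices gives $(\bs\cdot x)(\D)=r\partial_r-\bs\cdot\bL$, and $\bs\cdot x/|x|$ is unitary. Hence
\begin{equation}\label{polar}
\int_{|x|=r}|\varphi|^2\,d\mu_r=\|\psi\|^2\,,\qquad\int_{|x|=r}|\D\varphi|^2\,d\mu_r=\|A\psi\|^2\,,\qquad A\psi:=\psi'-\frac Kr\,\psi\,.
\end{equation}

The same rule and $\bL\wedge\bL=i\bL$ give $K(K-1)=\bL^2$. The symmetric operator $K$ preserves the $\C^2$-valued spherical harmonics of degree $\ell$, where its eigenvalues can therefore only be $\ell+1$ and $-\ell$. For $\ell=0$ we have $K=1$. So $K$ has an orthonormal basis of eigenfunctions with nonzero integer eigenvalues, and $K^{-1}$ is self-adjoint with norm $1$ (see also \cite[Section 4.6]{Th}).

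\begin{proof}[Proof of Theorem \ref{T1}]
We have
\[
\Re\,(A\psi,K^{-1}\psi)=\frac12\,(\psi,K^{-1}\psi)'-\frac{\|\psi\|^2}r\,.
\]
The derivative integrates to zero, so that
\begin{equation}\label{key}
\int_0^\infty\frac{\|\psi\|^2}r\,dr=-\Re\int_0^\infty(A\psi,K^{-1}\psi)\,dr\le\int_0^\infty\|A\psi\|\,\|\psi\|\,dr\,.
\end{equation}
Let $w=1+\lambda+\nu/r$ and $m=\nu/(1+\lambda)$. Since $\|A\psi\|^2/w\ge2m\,\|A\psi\|\,\|\psi\|-m^2w\,\|\psi\|^2$, we get
\[
\int_0^\infty\frac{\|A\psi\|^2}w\,dr\ge\int_0^\infty\Big(\frac{2m}r-m^2w\Big)\|\psi\|^2\,dr=\int_0^\infty\Big(\frac\nu r-(1-\lambda)\Big)\|\psi\|^2\,dr\,,
\]
where we used $m\nu=1-\lambda$. By \eqref{polar}, this is \eqref{HD}.
\end{proof}

\begin{remark}
For $\nu<1$, every step is an equality when $\psi$ is $r^\lambda e^{-\nu r}$ times a constant spinor. For $\nu=1$, sharpness follows from the proof of Theorem~\ref{T2}\,(ii).
\end{remark}

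\section{Proof of Theorem \ref{T2}}\label{S3}

\subsection{A one-dimensional identity}

Let $u_j(r)$ be the coefficients of $\psi(r)$ in an orthonormal eigenbasis of $K$, with eigenvalues $\kappa_j$. By \eqref{polar} and Parseval's formula, \eqref{HW} reads
\begin{equation}\label{sum}
\sum_jq_{\kappa_j,W}(u_j)\ge C\sum_j|u_j(R)|^2\,,\qquad q_{\kappa,W}(u):=\int\left(\frac{|ru'-\kappa u|^2}{r+W}+(r-W)\,|u|^2\right)\frac{dr}r\,.
\end{equation}

\begin{lemma}\label{L}
Let $W\ge0$ be continuous on an open interval $I\subset(0,\infty)$. Let $\theta:I\to(-\frac\pi2,\frac\pi2)$ be such that $\tan\theta$ is piecewise $C^1$, with at most one jump, $J=\tan\theta(R^+)-\tan\theta(R^-)$. Set
\begin{equation}\label{F}
F=r\,\theta'+r\cos2\theta+\kappa\sin2\theta\,.
\end{equation}
Then, for $u\in C_0^\infty(I)$,
\[
q_{\kappa,W}(u)=\int_I\left(\frac{|ru'-\kappa u+(r+W)\,u\tan\theta|^2}{r+W}+\frac{F-W}{\cos^2\theta}\,|u|^2\right)\frac{dr}r+J\,|u(R)|^2\,,
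\]
the last term being absent if there is no jump.
\end{lemma}

\begin{proof}
With $m=\tan\theta$, we have $(F-W)/\cos^2\theta=rm'+r(1-m^2)+2\kappa m-W(1+m^2)$. Expanding the square shows that the bracket exceeds the one in \eqref{sum} by $r\,(m|u|^2)'$. Finally $\int_{I\setminus\{R\}}(m|u|^2)'\,dr=-J\,|u(R)|^2$.
\end{proof}

Near the origin, our angles are built from $\alpha_k=\frac12\sum_{j=1}^k\pi_j$, $1\le k\le\infty$. We shall use the following facts, which are checked in Appendix~A. For $1\le k\le\infty$,
\begin{equation}\label{A1}
1+\tfrac12\,(r\alpha_k'-\alpha_k^2)=W_k\,,\qquad\alpha_k=O(X_1)\,.
\end{equation}
For finite $k\ge1$, the function $X_k$ tends to $0$ as $r\to0^+$, and
\begin{equation}\label{A2}
rX_k'=\pi_kX_k\,,\qquad r\pi_k'=2\alpha_k\pi_k\,,\qquad r+X_1^4+(W_\infty-W_k)=o(\pi_k^2)\,.
\end{equation}

\subsection{Necessary conditions}

Assume \eqref{HW}. Testing it on $u(r)/r$ times a constant spinor gives $q_{1,W}(u)\ge C\,|u(R)|^2$. Take $\kappa=1$ and a smooth angle $\theta$ such that $1\le F\le W$ on $I$. Define $v>0$, up to a constant factor, by
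\begin{equation}\label{v}
r\,v'/v=1-(r+F)\tan\theta\,.
\end{equation}
Let $u=v\chi$, with $\chi\in C_0^\infty(I)$ real. Since $W\ge F$, we have $q_{1,W}(u)\le q_{1,F}(u)-\int_I(W-F)\,u^2\,\frac{dr}r$. Lemma~\ref{L}, applied with the weight $F$, gives $q_{1,F}(u)=\int_I\frac{v^2(r\chi')^2}{r+F}\,\frac{dr}r$. As $r+F\ge1$, we obtain
\begin{equation}\label{test}
C\,u(R)^2+\int_I(W-F)\,v^2\chi^2\,\frac{dr}r\le\int_Iv^2\,(r\chi')^2\,\frac{dr}r\,.
\end{equation}

\begin{proof}[Proof of (i)]
Suppose that \eqref{order} fails at the index $k-1$, for some $k\ge1$. Then $W\ge W_k+2\delta\,\pi_k^2$ near $0$, for some $\delta>0$. Choose $2\theta=\frac\pi2+\alpha_k$. By \eqref{A1} and \eqref{A2},
\[
F=\tfrac12\,r\alpha_k'-r\sin\alpha_k+\cos\alpha_k=W_k+O(r+X_1^4)=W_k+o(\pi_k^2)\,.
\]
Hence $1\le F\le W-\delta\,\pi_k^2$ on $I=(0,\rho)$, for some small $\rho<R$.

Since $r+F=1+O(X_1^2)$ and $\tan\theta=1+\alpha_k+O(X_1^2)$, \eqref{v} gives $rv'/v=-\alpha_k+O(X_1^2)$. Thus
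\[
\big(\log(\pi_kv^2)\big)'=O(X_1^2/r)=O(X_1')
\]
is integrable on $I$, and $c^{-1}\le\pi_kv^2\le c$ for some constant $c$. In the variable $t=-\log X_k(r)$ we have $dt=-\pi_k\,dr/r$, and $I$ becomes a half-line $(T,\infty)$. So \eqref{test} implies
\[
\delta\int_T^\infty\chi^2\,dt\le c^2\int_T^\infty\Big(\frac{d\chi}{dt}\Big)^2dt\qquad\text{for all real }\chi\in C_0^\infty(T,\infty)\,.
\]
Dilating $\chi$ shows that this is false, which proves \eqref{order}. The case $k=0$ of \eqref{order} gives $W(0)\le1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $\theta=\frac\pi4$ on $I=(0,\infty)$, so that $F=1$ and $v=e^{-r}$. Let $\chi(r)=\zeta(\frac1N\log r)$, with $\zeta\in C_0^\infty(\R)$ and $\zeta(0)=1$. The right-hand side of \eqref{test} is at most $\frac1N\int_\R(\zeta')^2$. Letting $N\to\infty$, we get from Fatou's lemma
\[
C\,e^{-2R}\le-\int_0^\infty(W-1)\,e^{-2r}\,\frac{dr}r<0\,.\qedhere
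\]
\end{proof}

\begin{proof}[Proof of (iii)]
Fix a nonzero smooth spinor $f$ supported in the unit ball. Test \eqref{HW} on $\varphi(x)=f\big((x-x_s)/\sqrt s\big)$, where $|x_s|=s$. For large $s$ the surface term vanishes. The denominator in \eqref{HW} is at least $1$, so
\[
\min_{|r-s|\le\sqrt s}\frac{W(r)}r\le1+\frac1s\,\frac{\int|\D f|^2\,dx}{\int|f|^2\,dx}\,.
\]
This bounds the lower limit of $W(r)/r$, and hence its limit when there is one. That covers the cases where $W(r)/r$ is monotone or $W$ is nonincreasing for large $r$. If $W$ is nondecreasing for large $r$, the estimate gives $W(s-\sqrt s)\le(s+\sqrt s)(1+O(1/s))$, and the upper limit is again at most $1$.
\end{proof}

\subsection{An optimal weight}

By \eqref{sum} and Lemma~\ref{L}, inequality \eqref{HW} holds as soon as, for each nonzero integer $\kappa$, there is an angle on $(0,\infty)$ with $F\ge W$ and $J\ge C$.

\begin{proof}[Proof of (iv)]
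Let $\varepsilon$ be the sign of $\kappa$, $\alpha=\alpha_\infty$ and $\gamma(r)=\arctan(R\,e^r/16)$. We take $R<1$ so small that $\alpha<1$ and $W_\infty-r>1$ on $(0,R]$, and we choose
\[
2\theta=\varepsilon\,\frac\pi2+\alpha\quad\text{for }r\le R\,,\qquad2\theta=\varepsilon\,\Big(\frac\pi2-\gamma\Big)\quad\text{for }r>R\,.
\]
As $R\to0$, both $\alpha(R)$ and $\gamma(R)$ tend to $0$, so $J\to0$ for either value of $\varepsilon$. Hence $J\ge C$ for all $\kappa$ if $R$ is small enough.

For $r<R$, \eqref{A1} and $\cos\alpha\ge1-\frac12\alpha^2>0$ give
\[
F=\tfrac12\,r\alpha'-\varepsilon\,r\sin\alpha+|\kappa|\cos\alpha\ \ge\ W_\infty-r=:G\,.
\]
For $r>R$, since $\gamma'=\sin\gamma\cos\gamma$,
\[
F=-\tfrac\varepsilon2\,r\gamma'+r\sin\gamma+|\kappa|\cos\gamma\ \ge\ \cos\gamma+r\sin\gamma\,\big(1-\tfrac12\cos\gamma\big)=:G\,.
\]
Considering $R\le r\le2$ and $r\ge2$ separately, we see that $\tan\frac\gamma2<\min(1,R\,e^r/16)\le\frac r2$ for $r\ge R$. Therefore the second expression for $G$ satisfies
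\[
G-1\ge\sin\gamma\,\Big(\frac r2-\tan\frac\gamma2\Big)>0\quad\text{on }[R,\infty)\,.
\]

The function $G$ does not depend on $\kappa$. It is continuous except for a possible jump at $R$, and it is larger than $1$, as are its two limits at $R$. Lowering it on $(R/2,2R)$, we obtain a continuous $W$ with $1<W\le G\le F$, and we set $W(0)=1$. Then \eqref{HW} holds. At infinity $\gamma\to\frac\pi2$, so $W(r)/r\to1$. Near $0$ we have $W=W_\infty-r$, and \eqref{A2} gives $W-W_k=\big(\frac18+o(1)\big)\,\pi_{k+1}^2$ for every $k\ge0$.
\end{proof}

\section*{Appendix A: The iterated logarithms}

We check \eqref{A1} and \eqref{A2}. The identities among them are also in \cite[Appendix A]{DELV}.

The function $X_1$ maps $(0,1]$ into $(0,1/a]$ and tends to $0$ at $0$, so the same holds for every $X_j$. From $rX_1'=X_1^2$ we get $rX_{j+1}'/X_{j+1}=X_{j+1}\cdot rX_j'/X_j$. By induction $rX_j'/X_j=\pi_j$, and summing gives $r\pi_j'/\pi_j=2\alpha_j$. Consequently
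\[
4\,r\alpha_k'=2\sum_{1\le i\le j\le k}\pi_i\,\pi_j=4\,\alpha_k^2+\sum_{j=1}^k\pi_j^2\,,
\]
which is the identity in \eqref{A1}.

For $j\ge k$ we have $\pi_j\le a^{k-j}\pi_k$. So these series converge uniformly, and the identity holds for $k=\infty$ too. The same bound gives $\alpha_k\le\alpha_\infty=O(X_1)$ and $W_\infty-W_k=O(\pi_{k+1}^2)=o(\pi_k^2)$.

Finally, for each $j\ge2$, induction gives $1/X_j=a+\log(1/X_{j-1})=O(\log(1/X_1))$ as $r\to0^+$. Hence $X_1^4=o(\pi_k^2)$. Since also $r=o(X_1^4)$, \eqref{A2} follows.

\section*{Appendix B: Why is the upper limit at infinity not controlled?}

Thin spikes in the weight can be arbitrarily high. Let $h\ge0$ be continuous and unbounded on $[2,\infty)$, with $h(2)=0$ and $\int_2^\infty h\le\frac\pi{12}$. Define
\[
W(r)=1\quad\text{for }r\le2\,,\qquad W(r)=\frac r2\,\big(1+h(r)\big)\quad\text{for }r\ge2\,.
\]
Then $W$ is continuous, $W\ge1$, $W$ is constant near $0$, and $\limsup_{r\to\infty}W(r)/r=\infty$.

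Take $R=2$, let $\varepsilon$ be the sign of $\kappa$, and choose
\[
2\theta=\varepsilon\,\frac\pi2\quad\text{for }r\le2\,,\qquad2\theta=\varepsilon\,\frac\pi4+\int_2^rh\quad\text{for }r>2\,.
\]
For $r<2$ we have $F=|\kappa|\ge W$. For $r>2$ we have $\frac\pi6\le2\varepsilon\theta\le\frac\pi3$, so that $\cos2\theta\ge\frac12$ and $\kappa\sin2\theta>0$. Hence $F\ge\frac r2\,h+\frac r2=W$. Moreover $J=\varepsilon\,(\tan\frac\pi8-1)\ge-1$. By \eqref{sum} and Lemma~\ref{L}, inequality \eqref{HW} holds with $C=-1$. This weight satisfies every hypothesis of \cite[Theorem 4]{DELV}, but not the bound on the upper limit stated there.

\end{document}
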